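\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lag}{\mathcal L}
\newcommand{\A}{\mathsf A}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rigidity of compact Lagrangians of nearly K\"ahler $\CP^3$]{Rigidity and symmetry of compact Lagrangian submanifolds of the homogeneous nearly K\"ahler $\CP^3$}
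\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact Riemannian three-manifold is shown to admit only finitely many non-congruent isometric Lagrangian immersions into the homogeneous nearly K\"ahler $\CP^3$, apart from the circle bundles over superminimal surfaces, whose isometric deformations are determined completely. Outside this class, every Killing field of a compact Lagrangian extends to the ambient space. The classification of the extrinsically homogeneous Lagrangians is then extended to all compact Lagrangians whose induced metric has an isometry group of dimension at least three, and in particular to the intrinsically homogeneous ones.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold is called nearly K\"ahler when the covariant derivative of its almost complex structure is skew-symmetric, see \cite{gray}. Non-K\"ahler examples first occur in dimension six, and by the work of Butruille \cite{butruille} the simply connected homogeneous ones in that dimension are $\Sph^6$, $\Sph^3\times\Sph^3$, the flag manifold of $\C^3$ and $\CP^3$.

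Lagrangian submanifolds of these spaces are automatically minimal. This was found for $\Sph^6$ by Ejiri \cite{ejiri} and in general by Sch\"afer and Smoczyk \cite{SS}. Their deformations are studied in \cite{SS,LS}. In $\CP^3$, a large supply of compact examples comes from the circle bundles over superminimal surfaces of $\Sph^4$ constructed by Storm \cite{storm}. Aslan \cite{aslan} classified the Lagrangians invariant under an $\SU(2)$-subgroup of the ambient isometry group. Liefsoens and Van der Veken \cite{LV} proved that there are exactly five extrinsically homogeneous Lagrangians, obtained a rigidity theorem for these five, and excluded constant sectional curvature. Both papers use an angle function $\theta$. In the convention of \cite{LV}, it vanishes identically precisely for Storm's examples.

The classifications in \cite{aslan,LV} assume that the symmetries come from $\CP^3$, and the rigidity theorem of \cite{LV} concerns five specific metrics. It is natural to ask to what extent an arbitrary Lagrangian is determined by its induced metric, and whether the symmetries of that metric are ambient. For compact minimal surfaces in $\Sph^3$, Ramanathan \cite{ramanathan} showed that there are only finitely many non-congruent isometric minimal immersions. Related results in higher codimension are given in \cite{vlachos,DV}. These rely on the associated family of a minimal surface, for which there is no substitute in our setting.

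This article treats both questions for compact Lagrangians of $\CP^3$. First, a compact Riemannian three-manifold has only finitely many non-congruent isometric Lagrangian immersions with $\theta\not\equiv0$, and for $\theta\equiv0$ the only isometric deformation is the rotation of the circle fibres (Theorem~\ref{thm:rigidity}). Secondly, if $\theta\not\equiv0$, the identity component of the intrinsic isometry group acts by ambient isometries (Corollary~\ref{cor:extension}). Thirdly, a compact Lagrangian whose intrinsic isometry group has dimension at least three covers one of the five known homogeneous examples (Theorem~\ref{thm:classification}). Thus extrinsic homogeneity can be replaced in the classification of \cite{LV} by a weaker, purely intrinsic hypothesis, and the number three is optimal.

The proof places all isometric Lagrangian immersions in one finite-dimensional eigenspace, an idea familiar from the work of do Carmo and Wallach \cite{dCW} on minimal immersions into spheres. We pass to their complex Zariski closure and study its points at infinity, in the spirit of the ideal points of Culler and Shalen \cite{CS}. The main work, in Section~\ref{sec:formal}, is to show that the fundamental equations cannot degenerate at such a point.

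\section{Preliminaries}

Manifolds are connected and without boundary, and submanifolds are immersed.

\subsection{Nearly K\"ahler \texorpdfstring{$\CP^3$}{CP3}}
Let scalars act on $\mathbb H^2\cong\C^4$ from the right, and send $\Gamma\in\Sp(2)$ to the complex line through its first column. Write the Maurer--Cartan form as
\[
\Gamma^{-1}d\Gamma=\diag(i\rho_1,\,i\rho_2+j\chi)+\Phi(\zeta),\qquad
\Phi(\zeta)=\begin{pmatrix} j\bar\zeta_3&-\bar\eta\\ \eta&0\end{pmatrix},\qquad
\eta=\frac{\zeta_1+j\zeta_2}{\sqrt2},
\]
with $\rho_1,\rho_2$ real and $\chi,\zeta_1,\zeta_2,\zeta_3$ complex. The nearly K\"ahler structure $(g,J)$ of \cite{LV} is the one for which $\zeta=(\zeta_1,\zeta_2,\zeta_3)^T$ is a unitary coframe. The twistor fibres are given by $\zeta_1=\zeta_2=0$. The group $G=\Sp(2)/\{\pm1\}$ acts effectively, preserves $g$ and $J$, and has isotropy group $\mathrm S(\mathrm U(2)\times\mathrm U(1))\subset\SU(3)$. The canonical Hermitian connection has connection matrix
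\[
\Theta=\begin{pmatrix} i(\rho_2-\rho_1)&-\bar\chi&0\\ \chi&-i(\rho_1+\rho_2)&0\\0&0&2i\rho_1\end{pmatrix}.
\]
With $\zeta_{a\bar b}=\zeta_a\wedge\bar\zeta_b$, the Maurer--Cartan equation reads (compare \cite{xu,aslan})
\begin{equation}\label{eq:MC}
d\zeta+\Theta\wedge\zeta=\begin{pmatrix}\bar\zeta_2\wedge\bar\zeta_3\\ \bar\zeta_3\wedge\bar\zeta_1\\ \bar\zeta_1\wedge\bar\zeta_2\end{pmatrix},\quad
d\Theta+\Theta\wedge\Theta=\begin{pmatrix}\zeta_{1\bar1}-\zeta_{3\bar3}&\zeta_{1\bar2}&0\\ \zeta_{2\bar1}&\zeta_{2\bar2}-\zeta_{3\bar3}&0\\0&0&2\zeta_{3\bar3}-\zeta_{1\bar1}-\zeta_{2\bar2}\end{pmatrix}.
\end{equation}

\subsection{The fundamental equations of a Lagrangian}
Let $f:\Lag\to\CP^3$ be an isometric Lagrangian immersion with local lift $\Gamma$. We write $X\cdot Y$ for the metric of $\Lag$, extended complex bilinearly. Transposes refer to this bilinear form, and $(X\wedge Y)Z=(Y\cdot Z)X-(X\cdot Z)Y$.

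By \eqref{eq:MC}, the exterior derivative of $\frac i2\sum\zeta_{a\bar a}$ is $3\im(\zeta_1\wedge\zeta_2\wedge\zeta_3)$. Hence $\zeta_1\wedge\zeta_2\wedge\zeta_3$ restricts to a real volume form, which orients $\Lag$. If $\omega=(\omega_1,\omega_2,\omega_3)^T$ is dual to an oriented orthonormal frame $(e_1,e_2,e_3)$, then $\zeta=T\omega$ with $T$ valued in $\SU(3)$.

Identify $(f^*T\CP^3,J)$ with $T\Lag\otimes\C$. The canonical connection, with matrix $T^{-1}\Theta T+T^{-1}dT$, takes the form $\nabla+i\beta$ with $\nabla$ and $\beta$ real. The first equation of \eqref{eq:MC} says that $\nabla$ is the metric connection with torsion $X\times Y$, and that $\beta(X,Y,Z)=\beta_XY\cdot Z$ is totally symmetric. It is trace-free because $\tr\Theta=0$, and $J\beta$ is the second fundamental form. Note that \emph{$\nabla$ and its curvature $R$ depend only on the metric and the orientation of $\Lag$}. Since $f$ is minimal, the metric and $f$ are real-analytic in harmonic coordinates.

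Put $b=i\beta$, and let $\Pi=T^{-1}\diag(0,0,1)T$ be the Hermitian projection onto the tangent line of the twistor fibre. It is parallel for the canonical connection, so
\begin{equation}\label{eq:Pi}
\Pi^2=\Pi,\qquad\tr\Pi=1,\qquad\nabla_X\Pi+[b_X,\Pi]=0.
\end{equation}
As $\sum\zeta_{a\bar a}=0$ on $\Lag$, the second equation of \eqref{eq:MC} shows that the curvature of $\nabla+b$ is
\begin{equation}\label{eq:GC}
R(X,Y)+[b_X,b_Y]+(\nabla_Xb)_Y-(\nabla_Yb)_X+b_{X\times Y}=F(X,Y),
\end{equation}
where
\begin{equation}\label{eq:F}
F(X,Y)=A-\Pi A-A\Pi+\kappa(X,Y)(5\Pi-1),\qquad A=X\wedge Y,\quad\kappa(X,Y)=\tr(\Pi A).
\end{equation}
The skew-symmetric part of \eqref{eq:GC} is the Gauss equation and the symmetric part is the Codazzi equation.

At any point, a unit vector $v$ in the image of $\Pi$ can be multiplied by a phase so that $v=\cos\theta\,e_3-i\sin\theta\,e_2$ for an oriented orthonormal basis and some $\theta\in[0,\pi/4]$. After changing the lift, the columns of $T$ at that point are
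\begin{equation}\label{eq:normal}
(1,0,0)^T,\qquad(0,\cos\theta,i\sin\theta)^T,\qquad(0,i\sin\theta,\cos\theta)^T.
\end{equation}
The almost product structure of \cite{LV} is $1-2\Pi$, so $\theta$ is the angle function of that paper. We mostly use the analytic function
\[
q=\tr(\Pi\Pi^T)=\cos^22\theta .
\]

\subsection{A congruence result}
The following uniqueness statement is of the usual Bonnet type, compare \cite{aslan}.

\begin{lemma}\label{lem:congruence}
Let $f,\tilde f:\Lag\to\CP^3$ be isometric Lagrangian immersions inducing the same orientation and the same $\Pi$. If $b=\tilde b$, then $\tilde f=\phi\circ f$ for a unique $\phi\in G$. If $\theta\not\equiv0$, then $b=\tilde b$ holds automatically.
\end{lemma}

\begin{proof}
Since $\Pi=\tilde\Pi$, we can choose local lifts with the same $T$. If $b=\tilde b$, they have the same $\zeta$ and $\Theta$, so they differ by a constant element of $\Sp(2)$. An element of $G$ is determined by its effect on $f$ and $df$ at one point. The local congruences therefore agree.

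In general, \eqref{eq:Pi} shows that the real, symmetric, trace-free endomorphism $\beta_X-\tilde\beta_X$ commutes with $\Pi$, and hence with $\im\Pi$. Where $\theta\ne0$, the latter is a non-zero multiple of $e_2\wedge e_3$, so $\beta_X-\tilde\beta_X=c(X)\diag(-2,1,1)$ for a one-form $c$. Total symmetry forces $c=0$. By analyticity, the set where $\theta\neq0$ is dense.
\end{proof}

\subsection{The extrinsically homogeneous Lagrangians}
We will use the following known results.

\begin{theorem}[\cite{aslan,LV}]\label{thm:known}
Up to isometries of $\CP^3$, the Lagrangian orbits of connected subgroups of $G$ are five compact submanifolds: $\mathbb RP^3$ and the Chiang Lagrangian, with $\theta\equiv0$; a Berger sphere and the example $\Sph^2\times\Sph^1$, with $\theta\equiv\pi/4$; and the exceptional homogeneous Lagrangian. A totally geodesic Lagrangian is locally congruent to $\mathbb RP^3$. A Lagrangian with $\theta\equiv\pi/4$ is locally congruent to the Berger sphere or to $\Sph^2\times\Sph^1$.
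\end{theorem}

\section{An eigenform of a Lagrangian immersion}

Define $\mathfrak{sp}(2)$-valued one-forms on $\Lag$ by
\[
M=\Ad_\Gamma\Phi(\zeta),\qquad N=\Ad_\Gamma\Phi(i\zeta).
\]
They do not depend on the lift. We write $\langle\cdot,\cdot\rangle$ for the inner product $(P_1,P_2)\mapsto-\re\tr(P_1P_2)$ of $\mathfrak{sp}(2)$, for which $\Phi$ is isometric. The components of $N$ describe the deformations of $f$ by ambient Killing fields. The first identity below is thus an instance of the deformation equation of \cite{SS,LS}.

\begin{lemma}\label{lem:eigenform}
We have $dN=3*N$ and $\beta(X,Y,Z)=-\langle(\nabla_XN)(Y),M(Z)\rangle$.
\end{lemma}

\begin{proof}
Decompose $\mathfrak{sp}(2)=\mathfrak h\oplus\Phi(\C^3)$ orthogonally, with $\mathfrak h$ the isotropy algebra. By \eqref{eq:MC}, the second component of $[\Phi(\xi),\Phi(\xi')]$ is $-\Phi(\bar\xi\times\bar\xi')$, and the $\mathfrak h$-component is unchanged when $\xi$ and $\xi'$ are both multiplied by $i$. Hence
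\[
(\nabla_XN)(Y)=-M(\beta_XY)+[M(X),N(Y)]=-M(\beta_XY)+N(X\times Y)+H(X,Y),
\]
where $H$ is symmetric and takes values in $\Ad_\Gamma\mathfrak h$. Pairing with $M(Z)$ gives the second identity. The first follows from $dN(X,Y)=(\nabla_XN)(Y)-(\nabla_YN)(X)+N(X\times Y)$.
\end{proof}

\begin{lemma}\label{lem:polynomial}
There is an integer $\nu$ such that $q$, $q^\nu\Pi$ and $q^\nu b$ are given by universal polynomials in the components of $N$ and $\nabla N$ in an oriented orthonormal frame.
\end{lemma}

\begin{proof}
Let $p=\Gamma\diag(1,0)\Gamma^{-1}$ and $N_l=N(e_l)$, and put $B_l=[N_m,N_n]$ for cyclic $(l,m,n)$. We claim that
\begin{gather}
\sum_l(B_l^2-2N_l^2)=2q\,p-\tfrac14(1-q),\label{eq:p}\\
M(e_l)=B_l-(1-p)B_l(1-p)-\tfrac32[pN_mp,\,pN_np].\label{eq:M}
\end{gather}
Both formulas are equivariant under $\Sp(2)$ and under rotations of the frame. We may therefore take $\Gamma=1$ and $T$ as in \eqref{eq:normal}. With $c=\cos\theta$, $s=\sin\theta$ and $o=1/\sqrt2$,
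\begin{align*}
N_1&=\begin{pmatrix}0&oi\\oi&0\end{pmatrix},&
N_2&=\begin{pmatrix}-sj&-ock\\-ock&0\end{pmatrix},&
N_3&=\begin{pmatrix}ck&-osj\\-osj&0\end{pmatrix},\\
B_1&=\begin{pmatrix}-3sci&-o\\o&-sci\end{pmatrix},&
B_2&=\begin{pmatrix}sk&ocj\\ocj&sk\end{pmatrix},&
B_3&=\begin{pmatrix}cj&-osk\\-osk&cj\end{pmatrix}.
\end{align*}
This gives \eqref{eq:M}. It also gives $\sum_l(B_l^2-2N_l^2)=\diag(2-9s^2c^2,-s^2c^2)$, which is \eqref{eq:p}.

The real trace of \eqref{eq:p} is $(5q-1)/2$. So $q$ and $qp$ are polynomial in $N$. By \eqref{eq:M}, $M$ is polynomial in $p$ and $N$. The same is then true of $\Pi$, because
\[
X\cdot\Pi Y=\overline{\zeta_3(X)}\,\zeta_3(Y)=\langle pM(X)p,\,pM(Y)p\rangle+i\langle pN(X)p,\,pM(Y)p\rangle .
\]
Finally, $b$ is polynomial in $M$ and $\nabla N$ by Lemma~\ref{lem:eigenform}.
\end{proof}

\section{Formal solutions of the fundamental equations}\label{sec:formal}

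\subsection{A differential system without solutions}
A degenerating solution of the fundamental equations will lead to the following system.

\begin{lemma}\label{lem:system}
Let $\F\supset\C$ be a field with a $\C$-linear derivation, denoted by a dot, and let $\tau=\pm i$. There are no $y,\lambda,a,c\in\F$ satisfying
\begin{gather}
\dot y=(1+y^2)\lambda-2ay,\qquad
\dot\lambda=(y\lambda-\tau)\lambda-6y,\qquad
\dot c=(2a+3y\lambda-\tau)c-10y,\label{eq:ode}\\
2ac=y(1+10y^2-6\lambda^2),\qquad
20ay^2=15y\lambda+\tau(1+10y^2).\label{eq:alg}
\end{gather}
\end{lemma}

\begin{proof}
Suppose there is a solution. The last equation shows that $y\ne0$. Put
\[
u=\frac{\lambda}{\tau y},\qquad x=\frac1{10y^2},\qquad B=\frac{c}{4\tau y^3},\qquad \ell=2x+3u+2,\qquad W=5x+3u^2+5,
\]
and let a prime denote $\tau^{-1}$ times the derivation. The last equation becomes $4a=\tau\ell$, and the others become
\begin{equation}\label{eq:planar}
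u'=xu+\tfrac12u^2+6,\qquad x'=2x^2+xu+2x-\tfrac15u,
\end{equation}
together with $B'=(4x+3u+3)B+25x$ and $\ell B=-W$. Differentiating this last relation gives
\begin{equation}\label{eq:E}
\ell'B=E,\qquad\text{where }E=(4x+3u+3)W-25x\ell-W'.
\end{equation}
We regard \eqref{eq:planar} also as a derivation of the polynomial ring in two variables. Then $(u,x)$ is a zero of the polynomial $H=\ell E+W\ell'$. The cubic part of $E$ is $6u^2(x+u)$, its $x^2$-coefficient is $-40$, and the quadratic part of $\ell'$ is $4x^2+5xu+\frac32u^2$. Hence $H$ has degree four, its quartic part is
\begin{equation}\label{eq:top}
\tfrac32u^2(16x^2+30xu+15u^2),
\end{equation}
and its $x^3$-coefficient is $-60$.

\textit{Case 1: $u,x\in\C$.}
From $u'=0$ we get $u\neq0$ and $x=-(u^2+12)/(2u)$. Then $x'=0$ becomes $C(u)=0$, where $C(u)=u^3-5u^2+10u-60$. This gives $W=\frac52u^2$. Since $\ell'=W'=0$, equation \eqref{eq:E} yields
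\begin{align*}
0=\tfrac25u^2E&=u^3(u^2+3u-24)+10(u^2+12)(u^2+u-6)\\
&=(u^2+18u+66)\,C(u)+270(u^2+2u+12).
\end{align*}
So $u^2+2u+12=0$. But $C(u)=(u-7)(u^2+2u+12)+12(u+2)$ then forces $u=-2$, a contradiction.

\textit{Case 2: $u$ and $x$ are not both in $\C$.}
The polynomials vanishing at $(u,x)$ are then the multiples of an irreducible factor $P$ of $H$. In particular, $P$ divides $P'$. The quadratic part of the derivation \eqref{eq:planar} is $(x+\frac12u)(u\partial_u+2x\partial_x)$, so the top-degree part $P_0$ of $P$ divides its image under this operator. Comparing multiplicities shows that every linear factor of $P_0$ is proportional to $u$, $x$ or $2x+u$. As $P_0$ divides \eqref{eq:top}, it is proportional to $u$ or $u^2$.

If $u\in\C$, then $u'=0$ gives $x\in\C$, which is excluded. So $u$ is transcendental over $\C$, and $P=0$ reads $x=\alpha_2u^2+\alpha_1u+\alpha_0$ with $\alpha_2\ne0$. Comparing the coefficients of $u^3$, $u^2$ and $u$ in $x'=(2\alpha_2u+\alpha_1)u'$ gives successively $\alpha_1=0$, $\alpha_0=-1$ and $\alpha_2=-\frac1{10}$. However, the coefficient of $u^6$ in $H=0$ is $24\alpha_2^2-60\alpha_2^3$, which vanishes only if $\alpha_2=\frac25$.
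\end{proof}

\subsection{Boundedness of formal solutions}
Fix an oriented real-analytic Riemannian three-manifold and a coordinate ball with an analytic oriented orthonormal frame. Let $\F$ be an algebraic closure of the fraction field of the ring of complex-valued real-analytic functions on the ball. The frame vectors extend uniquely to derivations of $\F$. Let $\K$ be the algebraically closed field of Puiseux series in a variable $z$ with coefficients in $\F$, and let the frame vectors act coefficientwise. Tensor calculus then makes sense over $\K$.

Give $\K$ the non-archimedean absolute value $|\varphi|=2^{-\operatorname{ord}_z\varphi}$, whose residue field is $\F$. The norm $\|S\|$ of a tensor is the largest absolute value of its components in the fixed frame. We write $O(\varphi)$ for a quantity of norm at most $|\varphi|$, and $O(r)$ for one of norm at most $r$ when $r$ is a positive real number that occurs as a norm. A quantity is \emph{bounded} if it is $O(1)$. Since the metric does not depend on $z$, the curvature $R$ is bounded and
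\begin{equation}\label{eq:bounded}
\|\nabla S\|\le\|S\|,\qquad |X\varphi|\le\|X\|\,|\varphi|
\end{equation}
for all tensors $S$, vectors $X$ and scalars $\varphi$.

A \emph{formal solution} is a pair $(\Pi,b)$ of tensors over $\K$ satisfying \eqref{eq:Pi}--\eqref{eq:F}, with $b$ totally symmetric and trace-free. No reality condition is imposed. We again put $q=\tr(\Pi\Pi^T)$.

\begin{proposition}\label{prop:bounded}
If a formal solution satisfies $|1-q|\ge1$, then $\Pi$ is bounded.
\end{proposition}

\begin{proof}
Suppose $\Pi$ is unbounded. Write $\Pi=vv'^T/\varepsilon$ with $\|v\|=\|v'\|=1$ and $\varepsilon=v\cdot v'$, so that $|\varepsilon|<1$. (In this proof, primes are labels and not derivatives.) Put $r=\|v\times v'\|$. Since $\varepsilon^2(q-1)=(v\times v')\cdot(v\times v')$, we have $r\ne0$.

\textit{Step 1: a null frame.}
By \eqref{eq:Pi}, there are one-forms $\lambda,\lambda'$ with
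\begin{equation}\label{eq:v}
(\nabla+b)v=\lambda\otimes v,\qquad(\nabla-b)v'=-\lambda'\otimes v',\qquad\lambda-\lambda'=d\varepsilon/\varepsilon=O(1).
\end{equation}
Identify one-forms with vectors. By \eqref{eq:bounded} and the symmetry of $b$, both $\lambda\times v$ and $\lambda\times v'$ are bounded. If $\|\lambda\|>1$, then $v$ and $v'$ are therefore multiples of $\lambda$ up to errors of norm at most $1/\|\lambda\|$. In any case, $\|\lambda\|\le1/r$. On the other hand, \eqref{eq:F} gives $Fv=3\kappa v$, so $d\lambda=3\kappa$. As $\|\kappa\|=r/|\varepsilon|$, we find
\begin{equation}\label{eq:r}
r/|\varepsilon|\le\|\lambda\|\le1/r,\qquad\text{and hence}\qquad r^2\le|\varepsilon|<1 .
\end{equation}

The residues of $v$ and $v'$ thus span the same null line in $\F^3$. Choose a bounded frame $(m,w,n)$, with the residue of $m$ on this line, whose only non-zero inner products are $m\cdot n=w\cdot w=1$. Then $w\times n=\tau n$ with $\tau=\pm i$. Rescale $v$ and $v'$ by scalars of absolute value one. After a change $(m,w,n)\mapsto(m+sw-\frac12s^2n,\,w-sn,\,n)$ with $|s|<1$, we may assume
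\[
v=m+yw+\delta n,\qquad v'=m-yw+\delta'n,\qquad |y|,|\delta|,|\delta'|<1 .
\]
With $\Sigma=\delta+\delta'$ and $\Delta=\delta-\delta'$, we have
\begin{equation}\label{eq:eps}
\varepsilon=\Sigma-y^2,\qquad\varepsilon^2(1-q)=\Delta^2-4y^2\Sigma,\qquad r=\max(|y|,|\Delta|).
\end{equation}
In particular, $|y|^2\le|\varepsilon|$ and $|\Sigma|\le|\varepsilon|$ by \eqref{eq:r}. From \eqref{eq:F} we compute $\kappa(w,n)=-2y/\varepsilon$, $\kappa(m,n)=-\Delta/\varepsilon$ and
\begin{equation}\label{eq:Fentries}
\begin{gathered}
n\cdot F(w,n)n=-\frac{10y}{\varepsilon^2},\qquad n\cdot F(m,n)n=-\frac{5\Delta}{\varepsilon^2},\\
n\cdot F(w,n)w=-w\cdot F(w,n)n=\frac1\varepsilon+\frac{10y^2}{\varepsilon^2}.
\end{gathered}
\end{equation}

Define bounded one-forms $\mu,\gamma,\sigma$ by
\[
\nabla m=\mu m-\gamma w,\qquad\nabla w=\sigma m+\gamma n,\qquad\nabla n=-\sigma w-\mu n.
\]
The first equation of \eqref{eq:v} has the components
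\begin{subequations}\label{eq:comp}
\begin{align}
\lambda(X)&=\mu(X)+y\sigma(X)+b(X,v,n),\label{eq:compm}\\
y\lambda(X)&=Xy-\gamma(X)-\delta\sigma(X)+b(X,v,w),\label{eq:compw}\\
\delta\lambda(X)&=X\delta+y\gamma(X)-\delta\mu(X)+b(X,v,m).\label{eq:compn}
\end{align}
\end{subequations}
The second is obtained by replacing $(v,y,\delta,\lambda,b)$ with $(v',-y,\delta',-\lambda',-b)$. Let $c_3,c_2,\dots,c_{-3}$ be the values of $b$ on
\[
(n,n,n),\ (n,n,w),\ (n,n,m),\ (n,w,m),\ (n,m,m),\ (w,m,m),\ (m,m,m),
\]
respectively. These determine $b$, because $b_ww=-2b_nm$ by trace-freeness.

\textit{Step 2: the case $|1-q|>1$.}
Take $X=n$ in \eqref{eq:compm}, \eqref{eq:compw} and their counterparts for $v'$. Adding and subtracting, and using $|y|\le r$ and $\|\lambda\|\le1/r$, we obtain
\begin{equation}\label{eq:linear}
\begin{aligned}
2yc_2+\Delta c_3&=O(1),&\qquad 2c_1+\Sigma c_3&=O(1/r),\\
\Delta c_2-4yc_1&=O(1),& 2c_0+\Sigma c_2&=O(1).
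\end{aligned}
\end{equation}
Eliminating $c_1$ gives $\Delta c_2+2y\Sigma c_3=O(1)$. Together with the first relation and \eqref{eq:eps}, this yields
\begin{equation}\label{eq:c23}
|\varepsilon^2(1-q)c_3|\le r,\qquad|\varepsilon^2(1-q)c_2|\le\max(|\Delta|,|y\Sigma|)\le r.
\end{equation}

Suppose $|1-q|>1$. Then $r\ge|\Delta|>|\varepsilon|$ by \eqref{eq:eps}, so $1<1/r<r/|\varepsilon|^2$. By \eqref{eq:linear} and \eqref{eq:c23}, each of $c_0,c_1,c_2,c_3$ has absolute value less than $r/|\varepsilon|^2$. But the Codazzi equation gives
\[
n\cdot F(X,n)n=(\nabla_Xb)(n,n,n)-(\nabla_nb)(X,n,n)+b(X\times n,n,n).
\]
For $X=w$ and $X=m$, the right-hand side is a combination, with bounded coefficients, of $c_0,\dots,c_3$ and their derivatives along the frame. Its absolute value is less than $r/|\varepsilon|^2$ by \eqref{eq:bounded}. This contradicts the first line of \eqref{eq:Fentries}. Hence $|1-q|=1$.

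\textit{Step 3: rescaling.}
Choose $t\in\K$ with $t^2=\varepsilon$. By \eqref{eq:eps} we now have $\Delta=O(t^2)$. So $\delta,\delta'=O(t^2)$, $y=O(t)$ and $r\le|t|$. Equations \eqref{eq:c23} and \eqref{eq:linear} give $c_3=O(t^{-3})$, $c_2=O(t^{-2})$ and $c_0=O(1)$. Taking $X=n$ in \eqref{eq:compn} and \eqref{eq:compm},
\[
c_{-1}=-yc_0+\delta(yc_2+\delta c_3)+O(t)=O(t).
\]
By \eqref{eq:Fentries}, the Gauss equation gives
\begin{equation}\label{eq:gauss}
\tr b_n^2=6c_1^2+4c_0c_2+2c_{-1}c_3=n\cdot[b_w,b_n]w=\frac1\varepsilon+\frac{10y^2}{\varepsilon^2}+O(1).
\end{equation}
Therefore $c_1=O(t^{-1})$.

Now replace $m,n,v,v'$ by $m/t$, $tn$, $v/t$, $v'/t$, and redefine all other quantities accordingly. Thus $y,\delta,\delta',c_j$ are replaced by $y/t$, $\delta/t^2$, $\delta'/t^2$, $t^jc_j$, and $\mu,\gamma,\sigma$ by $\mu-dt/t$, $\gamma/t$, $t\sigma$. Equations \eqref{eq:Fentries} and \eqref{eq:comp} remain valid, with $\varepsilon=1$. The scalars $y,\delta,\delta',c_3,\dots,c_{-1}$ are bounded, and \eqref{eq:gauss} becomes $\tr b_n^2=1+10y^2+O(t^2)$. Moreover, $\|n\|=|t|$ and $\|m\|=|t|^{-1}$, so that
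\begin{gather*}
\mu(n)=O(t),\qquad\mu(w)=O(1),\qquad\mu(m)=O(t^{-1}),\qquad\gamma(n)=O(1),\\
\sigma(n)=O(t^2),\qquad\sigma(w)=O(t),\qquad\sigma(m)=O(1).
\end{gather*}
For $X=w$, the three equations \eqref{eq:comp} show in turn that $\lambda(w)$, $\gamma(w)$ and $c_{-2}$ are bounded. For $X=m$, they then show that $\lambda(m)$, $\gamma(m)$ and $c_{-3}$ are $O(t^{-1})$.

Let $\A_X$ be the connection matrix of $\nabla_X+b_X$ in the new frame. We have shown that the entries of $\A_n$, $\A_w$ and $t\A_m$ are bounded. Equation \eqref{eq:GC} states that
\[
w(\A_n)-n(\A_w)+[\A_w,\A_n]-\A_{[w,n]}=F(w,n),
\]
where
\[
[w,n]=\nabla_wn-\nabla_nw-w\times n=-\sigma(n)m-\sigma(w)w-\bigl(\mu(w)+\gamma(n)+\tau\bigr)n .
\]
The entries of $n(\A_w)$, $\sigma(n)\A_m$ and $\sigma(w)\A_w$ are $O(t)$.

\textit{Step 4: the equations in the residue field.}
From now on, all scalars and all matrices in the frame $(m,w,n)$ are replaced by their residues in $\F$. The vector $w$ induces a derivation of $\F$, denoted by a dot. Abbreviate $\lambda=\lambda(n)$, $\mu=\mu(w)$, $a=\gamma(n)$ and $c=c_3$. Then
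\[
\A:=\A_n=b_n+aZ,\qquad Z=n\wedge w,\qquad Zm=-w,\quad Zw=n,\quad Zn=0.
\]
Step 3 and \eqref{eq:Pi} give
\begin{equation}\label{eq:limit}
\dot\A+[\A_w,\A]+(\mu+a+\tau)\A=F(w,n),\qquad[\A,\Pi]=0,\qquad\dot\Pi+[\A_w,\Pi]=0.
\end{equation}
Also $\Pi=vv'^T$, $\Sigma=1+y^2$ and $Q:=\tr\A^2=\tr b_n^2=1+10y^2$. From $\A v=\lambda v$ and $\A^Tv'=\lambda v'$ we get $b_nv=\lambda v+a(w-yn)$ and $b_nv'=\lambda v'-a(w+yn)$. Consequently,
\[
b_wn\cdot(v-v')=2y\lambda+2a,\qquad b_ww\cdot(v+v')=-2m\cdot b_n(v+v')=4ay-2(1+y^2)\lambda .
\]

Write $\Lambda(S)=w\cdot Sn-n\cdot Sw$ for a matrix $S$, so that $\Lambda(\Pi)=2y$ and $n\cdot\Pi n=1$. Applying $S\mapsto n\cdot Sn$ and $\Lambda$ to the last equation of \eqref{eq:limit} gives
\[
2\mu=-b_wn\cdot(v-v'),\qquad2\dot y+2\mu y=-b_ww\cdot(v+v')-y\,b_wn\cdot(v-v').
\]
Hence $\mu=-a-y\lambda$, and the first equation of \eqref{eq:ode} holds.

By \eqref{eq:F}, $\tr(\Pi F(w,n))=3\kappa(w,n)=-6y$. As $\A$ commutes with $\Pi$ and $\tr\A=\tr(\A Z)=0$, also $\tr(\A F(w,n))=-6y\lambda$. We take the trace of the first equation of \eqref{eq:limit} against $\Pi$ and against $\A$, and we apply $S\mapsto n\cdot Sn$ to it. This gives, respectively,
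\[
\dot\lambda+(\tau-y\lambda)\lambda=-6y,\qquad
\tfrac12\dot Q+(\tau-y\lambda)Q=-6y\lambda,\qquad
\dot c+(3\mu+a+\tau)c=-10y .
\]
The first and third are the remaining equations of \eqref{eq:ode}. Substituting $Q=1+10y^2$ and the value of $\dot y$ in the second gives the second equation of \eqref{eq:alg}.

Finally, on $\ker\Pi$ the matrix $\A$ has trace $-\lambda$ and determinant $\lambda^2-\frac12Q$. The Cayley--Hamilton theorem gives
\[
\A^2+\lambda\A+(\lambda^2-\tfrac12Q)=(3\lambda^2-\tfrac12Q)\,\Pi .
\]
Since $\Lambda(\A)=0$ and $\Lambda(\A^2)=a\Lambda(b_nZ+Zb_n)=-2ac$, applying $\Lambda$ gives the first equation of \eqref{eq:alg}. This contradicts Lemma~\ref{lem:system}.
\end{proof}

\section{Compact Lagrangian submanifolds of the nearly K\"ahler \texorpdfstring{$\CP^3$}{CP3}}

\subsection{The two special angles}
The constant angles $0$ and $\pi/4$ have to be handled directly. The next two lemmas do not need compactness. In the first, $(e_1,e_2,e_3)$ is a local oriented orthonormal frame with $\Pi e_3=e_3$, and we put $\vartheta=\omega_1+i\omega_2$ and $\alpha=e_1\cdot\nabla e_2$.

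\begin{lemma}\label{lem:zero}
Let $f:\Lag\to\CP^3$ be an isometric Lagrangian immersion with $\theta\equiv0$.
\begin{enumerate}
\item The vector field $e_3$ is Killing, and $\beta=\re(\varphi\,\vartheta^3)$ for a complex function $\varphi$. The Lie derivative of $\varphi\,\vartheta^3$ along $e_3$ is $2i\varphi\,\vartheta^3$.
\item If $|\varphi|$ is a non-zero constant, then the frame can be rotated about $e_3$ so that $\varphi=\sqrt{2/3}$, $d\vartheta=\frac{2i}3\omega_3\wedge\vartheta$ and $d\omega_3=\omega_1\wedge\omega_2$.
\item If $\tilde f$ is another such immersion inducing the same orientation, then $\tilde\Pi=\Pi$, and locally $\tilde\varphi=e^{is}\varphi$ for a real constant $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\Pi$ is real, so \eqref{eq:Pi} splits into $\nabla e_3=0$ and $[\beta_X,\Pi]=0$. The former shows that $e_3$ is Killing. The latter, with symmetry and trace-freeness, shows that $\beta=\re(\varphi\,\vartheta^3)$. The torsion of $\nabla$ and the Gauss and Codazzi equations now read
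\begin{gather*}
d\vartheta=i(\alpha+\omega_3)\wedge\vartheta,\qquad d\omega_3=\omega_1\wedge\omega_2,\\
d\alpha=(1-2|\varphi|^2)\,\omega_1\wedge\omega_2,\qquad\bigl(d\varphi+i\varphi(3\alpha+\omega_3)\bigr)\wedge\vartheta=0 .
\end{gather*}
Contracting the first and last equations with $e_3$ completes (1). For (2), rotate the frame so that $\varphi>0$. The last equation gives $3\alpha=-\omega_3$, and differentiating gives $\varphi^2=2/3$.

By (2), $|\varphi|^2$ is not identically $1/2$. So $R\ne0$ on a dense set, where $e_3$ spans the common kernel of the $R(X,Y)$. This proves $\tilde\Pi=\Pi$, and then $|\tilde\varphi|=|\varphi|$ by the Gauss equation. Where $\varphi\ne0$, write $\tilde\varphi=e^{is}\varphi$. The Codazzi equation gives $ds\wedge\vartheta=0$, so $s$ is locally constant. Analyticity finishes the proof.
\end{proof}

\begin{lemma}\label{lem:quarter}
Among the isometric Lagrangian immersions of $\Lag$ with $\theta\equiv\pi/4$ inducing a given orientation, at most two tensor fields $\Pi$ occur.
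\end{lemma}

\begin{proof}
The image of $\Pi$ is spanned by the null vector $v=e_3-ie_2$, so $\Pi$ is determined by the global unit vector field $e_1$. Pairing $(\nabla_X+b_X)v\in\C v$ with $v$ gives $\beta(X,v,v)=0$. Up to symmetry, the only possibly non-zero components of $\beta$ are therefore $\beta_{122}=\beta_{133}=c$ and $\beta_{111}=-2c$. By the Gauss equation, the curvature operator of $\nabla$ has eigenvalue $\frac52+c^2$ on $e_2\wedge e_3$, and eigenvalue $\frac12-3c^2$ on its orthogonal complement. Thus $R$ determines $e_1$ up to sign.
\end{proof}

\subsection{Finiteness of isometric Lagrangian immersions}

\begin{theorem}\label{thm:rigidity}
Let $\Lag$ be a compact Riemannian three-manifold.
\begin{enumerate}
\item Up to the action of $G$, there are only finitely many isometric Lagrangian immersions of $\Lag$ into the nearly K\"ahler $\CP^3$ with $\theta\not\equiv0$. If $f$ is one of them, every isometric Lagrangian immersion joined to $f$ by a $C^1$-continuous path of such immersions is of the form $\phi\circ f$ with $\phi\in G$.
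\item Let $f$ and $\tilde f$ be isometric Lagrangian immersions of $\Lag$ with $\theta\equiv0$ inducing the same orientation. After passing to a double cover if necessary, $\tilde f=\phi\circ f\circ\psi_s$, where $\phi\in G$ and $\psi_s$ belongs to the flow of the unit Killing field $e_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Lemmas~\ref{lem:zero} and~\ref{lem:congruence}, on a cover where $e_3$ is globally defined.

For part (1), fix one of the two orientations of $\Lag$. It suffices to show that only finitely many tensor fields $\Pi$ occur among all immersions inducing it. Indeed, the orientation and $\Pi$ are then constant along continuous paths, and Lemma~\ref{lem:congruence} applies. By Lemmas~\ref{lem:zero} and~\ref{lem:quarter}, we need only consider the set $\mathcal I$ of immersions with $q\not\equiv0$ and $q\not\equiv1$. We may assume that $\mathcal I$ is non-empty, so that $\Lag$ is analytic.

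\textit{Step 1: an algebraic set.}
A one-form $\xi$ with $d\xi=3*\xi$ is coclosed and is an eigenform of the Hodge Laplacian with eigenvalue $9$. As $\Lag$ is compact, these forms make up a finite-dimensional space $\mathcal E$ of analytic forms. By Lemma~\ref{lem:eigenform}, every $f\in\mathcal I$ gives a point $N_f$ of $\mathcal V=\mathfrak{sp}(2)\otimes\mathcal E\otimes\C$. Let $\mathcal X\subset\mathcal V$ be the Zariski closure of these points.

Lemma~\ref{lem:polynomial} provides polynomials $\hat q,\hat\Pi,\hat b$ on $\mathcal V$, whose coefficients are analytic tensor fields on $\Lag$, taking the values $q$, $q^\nu\Pi$, $q^\nu b$ at each $N_f$. Substitute $\Pi=\hat\Pi/\hat q^{\,\nu}$ and $b=\hat b/\hat q^{\,\nu}$ in \eqref{eq:Pi}, in \eqref{eq:GC}, in the symmetry and trace conditions on $b$, and in $\tr(\Pi\Pi^T)=\hat q$, and clear denominators. At each point of $\Lag$, we get polynomial equations on $\mathcal V$ which hold at every $N_f$, and hence on $\mathcal X$.

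Consequently, let $N$ be a point of $\mathcal X$ with coordinates in the field $\C((z))$ of Laurent series, such that $\hat q(N)\ne0$. Then $\hat\Pi(N)/\hat q(N)^\nu$ and $\hat b(N)/\hat q(N)^\nu$ form a formal solution on any coordinate ball, with $q=\hat q(N)$.

\textit{Step 2: constancy on components.}
Let $\mathcal Y$ be an irreducible component of $\mathcal X$ containing some $N_f$. A non-constant polynomial function on $\mathcal Y$ has a pole at some $\C((z))$-point of $\mathcal Y$. To see this, restrict it to an irreducible curve on which it is non-constant, and expand at one of its poles on the smooth projective model of that curve.

Suppose that the value of $\hat q$ at some $x_0\in\Lag$ is non-constant on $\mathcal Y$. We then obtain a formal solution around $x_0$ with $|q|>1$. Its $\Pi$ is unbounded, since $q=\tr(\Pi\Pi^T)$, and this contradicts Proposition~\ref{prop:bounded}. So $\hat q$ is constant on $\mathcal Y$, equal to the analytic function $q$ of $f$.

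Suppose next that a component of $\hat\Pi$ at some $x_0$ is non-constant on $\mathcal Y$. We obtain a formal solution around $x_0$ in which $\hat\Pi(N)$ is unbounded. Now $q$ is independent of $z$, and $q\not\equiv0,1$, so $|q|=|1-q|=1$. This again contradicts Proposition~\ref{prop:bounded}.

Hence all immersions in $\mathcal I$ whose eigenform lies in $\mathcal Y$ have the same $\Pi$ on the dense set where $q\neq0$, and so everywhere. Since $\mathcal X$ has finitely many irreducible components, the theorem follows.
\end{proof}

Write $\Iso_0(\Lag)$ for the identity component of the isometry group of the induced metric.

\begin{corollary}\label{cor:extension}
Let $f:\Lag\to\CP^3$ be a compact Lagrangian with $\theta\not\equiv0$. There is a continuous homomorphism $\Iso_0(\Lag)\to G$, $\psi\mapsto\phi_\psi$, such that $f\circ\psi=\phi_\psi\circ f$. In particular, every Killing field of $\Lag$ is the restriction of a Killing field of $\CP^3$.
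\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rigidity} to $f\circ\psi$, along a path from the identity to $\psi$. The element $\phi_\psi$ is determined by the one-jet of $f\circ\psi$ at a point. It therefore depends continuously and multiplicatively on $\psi$.
\end{proof}

\begin{remark}
The exception $\theta\equiv0$ is necessary. By Lemma~\ref{lem:zero}, the flow of $e_3$ changes the second fundamental form unless $\Lag$ is totally geodesic, so this Killing field does not extend. This applies already to the double cover of the Chiang Lagrangian on which $e_3$ is defined.
\end{remark}

\subsection{Classification of intrinsically homogeneous Lagrangians}

\begin{theorem}\label{thm:classification}
Let $f:\Lag\to\CP^3$ be a compact Lagrangian whose induced metric has an isometry group of dimension at least three. This holds in particular if $\Lag$ is a homogeneous Riemannian manifold. Then, up to an isometry of $\CP^3$, the map $f$ is a Riemannian covering of $\mathbb RP^3$, the Chiang Lagrangian, the Berger sphere, $\Sph^2\times\Sph^1$ or the exceptional homogeneous Lagrangian.
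\end{theorem}

\begin{proof}
It suffices to prove that $f$ is congruent to one of the five examples on some open set. By analyticity, $f$ then maps all of $\Lag$ into that example, and a local isometry between compact manifolds is a covering. The case $\theta\equiv\pi/4$ is contained in Theorem~\ref{thm:known}, so two cases remain.

\textit{Case 1: $0<\theta<\pi/4$ at some point $x$.}
By Corollary~\ref{cor:extension}, $\Iso_0(\Lag)$ preserves $\Pi$. At $x$, the endomorphism $\re\Pi$ has the distinct eigenvalues $0$, $\sin^2\theta$ and $\cos^2\theta$. The stabiliser of $x$ is therefore finite, and its orbit is open and closed. Thus $\Iso_0(\Lag)$ is transitive. By the same corollary, $f(\Lag)$ is an orbit of a compact connected subgroup of $G$, and Theorem~\ref{thm:known} applies.

\textit{Case 2: $\theta\equiv0$.}
By Lemma~\ref{lem:zero}, $\Iso_0(\Lag)$ preserves the line spanned by $e_3$ and the function $|\varphi|^2$, and this function is constant along $e_3$. Suppose its gradient is non-zero at a point $x$. The stabiliser of $x$ preserves the gradient and the line of $e_3$, which is orthogonal to it, so it is finite. The orbit of $x$ is then open, although it lies in a regular level surface near $x$. This contradiction shows that $|\varphi|$ is constant.

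If $\varphi=0$, then $\Lag$ is totally geodesic and Theorem~\ref{thm:known} applies. Otherwise, Lemma~\ref{lem:zero}(2) gives a coframe with prescribed constant structure equations, in which $\Pi$ and $b$ have prescribed constant components. The Chiang Lagrangian has such a coframe as well, being homogeneous and not totally geodesic, with $\theta\equiv0$. Coframes with the same constant structure equations are locally related by a diffeomorphism. By Lemma~\ref{lem:congruence}, $f$ is locally congruent to the Chiang Lagrangian.
\end{proof}

\begin{remark}
The number three cannot be lowered. For $k\ge3$, the embedded rational curve
\[
z\mapsto\bigl[\,1:-\tfrac{k-1}{k+1}z^{k+1}:z:z^k\,\bigr]
\]
annihilates $z_0dz_1-z_1dz_0+z_2dz_3-z_3dz_2$. It therefore projects to an immersed superminimal sphere in $\Sph^4$, see \cite{bryant}, and this sphere is invariant under a circle of isometries. The associated compact Lagrangian of \cite{storm} has two independent Killing fields, given by this circle and by $e_3$. It does not cover $\mathbb RP^3$ or the Chiang Lagrangian. Those correspond to the totally geodesic sphere and the Veronese surface \cite{LV}, whose twistor curves have degrees one and three, while the curve above has degree $k+1$.
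\end{remark}

\begin{remark}
In Theorem~\ref{thm:rigidity}(1), compactness enters only through the finite dimension of $\mathcal E$. We do not know whether the result holds for non-compact $\Lag$, nor whether a compact $\Lag$ can actually have two non-congruent isometric Lagrangian immersions with $\theta\not\equiv0$ that do not differ by an isometry of $\Lag$.
\end{remark}

\end{document}
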